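\documentclass[twoside]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb{R}} \def\C{\mathbb{C}} \def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}} \def\T{\mathbb{T}}
\def\a{\alpha} \def\b{\beta} \def\e{\varepsilon}
\def\ii{\mathrm{i}} \def\Zab{Z_{\alpha,\beta}}

\begin{document}
\title{Normal form and invariant tori for odd periodic FPU lattices in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the fourth order normal form of Henrici and Kappeler from odd periodic FPU chains to periodic lattices of any dimension with odd sides, assuming either an explicit coprimality condition on the sides or generic spring constants. In dimension at least two we use it to construct invariant tori of full dimension which have positive density at the equilibrium. We also determine for which odd lengths all chains have a Birkhoff normal form up to order $5$.
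\end{abstract}

\section{Introduction}

We study the $d$-dimensional version of the model of Fermi, Pasta, and Ulam \cite{fpu}. Let $N_1,\dots,N_d\ge3$ be \emph{odd} integers, $N=N_1\cdots N_d$, and $G=\prod_j\Z/N_j\Z$. Each site $n\in G$ carries a unit mass with displacement $q_n\in\R$ and momentum $p_n$. The Hamiltonian is
\[
H_V=\frac12\sum_{n\in G}p_n^2+\sum_{j=1}^d\kappa_j\sum_{n\in G}V(q_{n+e_j}-q_n),
\]
with spring constants $\kappa_j>0$ and a smooth potential
\[
V(x)=\frac12x^2+\frac{\a}{3!}x^3+\frac{\b}{4!}x^4+\dots .
\]

Wave vectors $k\in G$ are represented by integers $|k_j|<N_j/2$. Put $x_j(k)=e^{2\pi\ii k_j/N_j}$, $\chi_k(n)=\prod_jx_j(k)^{n_j}$, and
\[
u_j(k)=|x_j(k)-1|^2,\qquad \omega_k=\Big(\sum_j\kappa_ju_j(k)\Big)^{1/2}.
\]
With $Q$ the center of mass and $P$ the mean momentum, the formulas
\begin{align*}
q_n&=Q+N^{-1/2}\sum_{k\ne0}(2\omega_k)^{-1/2}\big(z_k\chi_k(n)+\bar z_k\bar\chi_k(n)\big),\\
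p_n&=P-\ii N^{-1/2}\sum_{k\ne0}(\omega_k/2)^{1/2}\big(z_k\chi_k(n)-\bar z_k\bar\chi_k(n)\big)
\end{align*}
define complex canonical coordinates $z\in\C^{N-1}$ on the reduced phase space. Let $\Lambda$ be the set of nonzero wave vectors with nonnegative components. The \emph{shell} of $K\in\Lambda$ is $[K]=\{k:|k_j|=K_j\ \forall j\}$. For $m\in\Z^d$ introduce
\[
\rho_K(m)=\sum_{k,k'\in[K],\;k-k'=2m}z_k\bar z_{k'},\qquad E_K=\rho_K(0),
\]
where the difference $k-k'$ is taken in $\Z^d$, and set
\begin{equation}\label{Z}
Z=\sum_{m}\sum_{K,L\in\Lambda}B_{KL}\,\rho_K(m)\overline{\rho_L(m)},\quad
B_{KL}=\frac{2-\delta_{KL}}{\omega_K\omega_L}\sum_j\kappa_ju_j(K)u_j(L).
\end{equation}
A \emph{wave} is a pair $(k,\nu)$ with $k\neq0$ and $\nu=\pm\omega_k$. Its amplitude $\xi$ is $z_k/\sqrt{2\omega_k}$ if $\nu>0$ and $\bar z_{-k}/\sqrt{2\omega_k}$ if $\nu<0$. A \emph{resonance of order $r$} is an $r$-tuple of waves $(k^i,\nu_i)$ with $\sum k^i=0$ in $G$ and $\sum\nu_i=0$. Define
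\begin{equation}\label{Zab}
\Zab=\frac{\b}{16N}Z+\frac{\a^2}{8N}\sum\frac{\Gamma(k^1,k^2)\Gamma(k^3,k^4)}{\omega_{k^1+k^2}^2-(\nu_1+\nu_2)^2}\,\xi_1\xi_2\xi_3\xi_4,
\end{equation}
where the sum runs over the resonances of order $4$ with $k^1+k^2\ne0$, and
\[
\Gamma(k,l)=8\sum_j\kappa_j\sin\frac{\pi k_j}{N_j}\sin\frac{\pi l_j}{N_j}\sin\frac{\pi(k_j+l_j)}{N_j}.
\]

We work under either of two hypotheses.
\begin{itemize}
\item[(A)] All $\kappa_j$ equal $1$, the $N_j$ are pairwise coprime, and at most one of them has a prime factor in $\{3,5,7\}$.
\item[(B)] The odd numbers $N_j$ are arbitrary, and $\kappa$ is not a zero of a certain nonzero polynomial which depends only on $N_1,\dots,N_d$.
\end{itemize}
The polynomial in (B) comes from Lemmas \ref{res4} and \ref{Breg}. For $d=1$, (A) allows every odd $N$. Our first result is

\begin{theorem}\label{nf}
Assume (A) or (B). For any potential $V$ there are canonical coordinates near the equilibrium, again denoted by $z$, in which
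\[
H_V=\frac{NP^2}{2}+\sum_{K\in\Lambda}\omega_KE_K+\Zab+O(|z|^5).
\]
Every monomial of $\Zab$ has the form $z_kz_l\bar z_{k'}\bar z_{l'}$, where $k',l'$ arise from $k,l$ by exchanging $k_j$ and $l_j$ for some (possibly none) of the $j$ with $k_j=-l_j$. In particular, $\Zab$ Poisson commutes with all $E_K$ and with all sums $\sum_{k:\,k_j=a}|z_k|^2$.
\end{theorem}

For $d=1$ this is the main theorem of Henrici and Kappeler \cite{hk1}, see Remark \ref{d1}. For $d\ge2$ the exchange terms cannot in general be removed (Remark \ref{noBNF}), and we do not claim that $\Zab$ is integrable. It nevertheless has enough structure for KAM theory.

\begin{theorem}\label{tori}
Let $d\ge2$ and assume (A) or (B). In case (A) with $d\ge3$ assume also that all $N_j\ge16d$. Then there is a finite set $\Sigma\subset\R\setminus\{0\}$, depending only on the $N_j$ and $\kappa$, with the following property. If $V$ is real analytic, $\b\neq0$, and $\a^2/\b\notin\Sigma$, there is $c>0$ so that for all small $\e>0$ the ball $|z|\le\e$ contains a set of measure at least $c\,\e^{2N-2}$ which consists of analytic invariant Lagrangian tori. The motion on each of them is quasi-periodic with $N-1$ rationally independent frequencies.
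\end{theorem}

In particular, the theorem covers all real analytic potentials with $\a=0$ and $\b\ne0$. For chains we add the following complement to \cite{hk1}.

\begin{theorem}\label{five}
Let $d=1$ and $\kappa_1=1$.
\begin{itemize}
\item[(i)] If $N=3$ or $3\nmid N$, then $H_V$ admits a Birkhoff normal form up to order $5$ for every $V$. That is, Theorem \ref{nf} holds with remainder $O(|z|^6)$.
\item[(ii)] For all other odd $N$ and any given $\a,\b$, such a normal form exists for at most one value of $V^{(5)}(0)$.
\end{itemize}
\end{theorem}

\emph{Applications:} By Theorem \ref{tori} and Fubini's theorem, these lattices fail to be ergodic for a set of energies which has positive measure in every interval $(0,\e)$. Examples are the isotropic $\b$-lattices of sizes $31\times33$ and $53\times59\times61$, and all odd squares and cubes with generic $\kappa$. We obtain positive density, not density one, and the constants depend on $N$. Isotropic squares and cubes have further resonances and are not covered, and Theorem \ref{tori} says nothing about $\b=0$.

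\emph{Related work:} For chains, the normal form and its nondegeneracy are due to Rink \cite{r1,r2} and to Henrici and Kappeler \cite{hk1,hk2}; later developments are surveyed in \cite{bcm}. These normal forms rest on a classification, by Beukers and Rink \cite{r1}, of vanishing sums of eight roots of unity. For $d\ge2$ the frequencies are square roots of cyclotomic numbers, and we replace that classification by a reduction modulo $2$. Two-dimensional lattices have been studied numerically \cite{ben} and through long wave approximations on finite time intervals \cite{gp,hp}. We know of no earlier proof that an FPU lattice with $d\ge2$ has a set of invariant tori of positive measure at low energy.

Two ideas in the proof of Theorem \ref{tori} are borrowed. Procesi and Procesi \cite{pp} used the irreducibility of characteristic polynomials to control normal frequencies for the resonant Schr\"odinger equation. Herman and F\'ejoz \cite{fej} verified R\"ussmann's condition \cite{rus} along a family of lower dimensional elliptic tori in the planetary problem. The resonances behind Theorem \ref{five}(ii) were found by Bustamante, Hutchinson, Lvov, and Onorato \cite{bhlo}, who also excluded resonances of odd order for prime $N$.

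\emph{Outline:} Section \ref{sbnf} fixes conventions and section \ref{sres} determines the resonances. Theorem \ref{nf} is proved in section \ref{snf}, Theorem \ref{tori} in sections \ref{scoord}--\ref{stori}, and Theorem \ref{five} in section \ref{sfive}. The appendix contains the proof of the KAM statement that we use.

\section{Birkhoff normal form}\label{sbnf}

We use the bracket with $\{z_k,\bar z_k\}=-\ii$. Let $H=H_2+H_3+\dots$ with $H_2=\sum\Omega_k|z_k|^2$. A monomial is \emph{resonant} if it commutes with $H_2$. For any $R$, a composition of time-one maps of homogeneous polynomials $F_3,\dots,F_R$ removes all nonresonant monomials of degree at most $R$, and it respects the diagonal unitary symmetries of $H$ (see e.g.\ \cite{kp}). If the remaining terms of degree at most $R$ depend only on the actions $J_k=|z_k|^2$, we speak of a \emph{Birkhoff normal form up to order $R$}.

If $H_3$ has no resonant monomial, the new quartic term is the resonant part of
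\begin{equation}\label{second}
H_4+\tfrac12\{H_3,F_3\},\qquad\text{where }\{H_2,F_3\}+H_3=0 .
\end{equation}
For instance, a term $gz_1z_2\bar z_3+\text{c.c.}$ of $H_3$ contributes
\begin{equation}\label{triple}
|g|^2\,\frac{J_1J_2-J_1J_3-J_2J_3}{\Omega_1+\Omega_2-\Omega_3}
\end{equation}
to the part of (\ref{second}) which depends only on the actions. Brackets of terms belonging to different triples do not contribute to that part.

\section{Resonances}\label{sres}

\begin{lemma}\label{res3}
There is no resonance of order $3$.
\end{lemma}
\begin{proof}
It suffices to show $\omega_{k+l}<\omega_k+\omega_l$ for $k,l\ne0$. On the unit circle $|xy-1|\le|x-1|+|y-1|$, strictly if $x,y\ne1$. Together with the triangle inequality in $\R^d$ this gives the claim if the supports of $k$ and $l$ meet. Otherwise $\omega_{k+l}^2=\omega_k^2+\omega_l^2$.
\end{proof}

Write $\mathcal O_M=\Z[e^{2\pi\ii/M}]$. The next lemma is a version modulo $2$ of a familiar splitting argument, cf.\ \cite{mann}.

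\begin{lemma}\label{indep}
If all prime factors of $M$ are at least $11$, then any set of at most nine distinct $M$-th roots of unity is linearly independent over $\mathbb F_2$ in $\mathcal O_M/2\mathcal O_M$. Hence it is also linearly independent over $\Q$.
\end{lemma}
\begin{proof}
We use induction on $M$, the case $M=1$ being clear. Let $p$ be a prime factor of $M$ and $M'=M/p$. Every $M$-th root of unity is an $M'$-th root times $\eta^s$ with $0\le s<p$, where $\eta=e^{2\pi\ii/M}$ if $p\mid M'$ and $\eta=e^{2\pi\ii/p}$ otherwise. In the first case the $p$ powers $\eta^s$ form a basis of $\mathcal O_M$ over $\mathcal O_{M'}$. In the second case any $p-1$ of them do. Since fewer than $p$ values of $s$ occur, a relation modulo $2$ splits into relations among $M'$-th roots.
\end{proof}

\begin{lemma}\label{res4}
Assume (A) or (B).
\begin{itemize}
\item[(i)] Different shells have different frequencies.
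\item[(ii)] In every resonance of order $4$, two of the $\nu_i$ add up to zero.
\end{itemize}
\end{lemma}
\begin{proof}
Assume (A) first, and call $j$ \emph{good} if $N_j$ is prime to $105$. By coprimality, $\mathcal O_N=\bigotimes_j\mathcal O_{N_j}$. Using bases which contain $1$, one sees that if elements $T_j\in\mathcal O_{N_j}$ add up to $0$, then each of them is an integer. The same holds modulo $2$.

If $\omega_k=\omega_l$, each $u_j(k)-u_j(l)$ is thus an integer $n_j$. Since $u_j=2-x_j-x_j^{-1}$, this is a relation among at most five roots of unity whose coefficients add up to $-n_j$. Lemma \ref{indep} gives $n_j=0$ for all good $j$, and then for all $j$, as $\sum n_j=0$. This proves (i).

Now consider a resonance of order $4$. The $\nu_i$ are algebraic integers, and $\sum\nu_i^2=-2\sum_{i<i'}\nu_i\nu_{i'}$. Hence $\sum_i\nu_i^2\in2\mathcal O_N$, that is,
\[
\sum_jT_j\in2\mathcal O_N,\qquad T_j:=\sum_{i=1}^4\big(x_j(k^i)+x_j(k^i)^{-1}\big).
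\]
So each $T_j$ is congruent to $0$ or $1$ modulo $2$. The sum $T_j+1$ has nine terms, so some root occurs in it an odd number of times. By Lemma \ref{indep}, $T_j\equiv0$ for all good $j$, and therefore for all $j$. With $y_i=x_j(k^i)$ one has $y_1y_2y_3y_4=1$ and
\[
T_j=\frac{(1+y_1y_2)(1+y_1y_3)(1+y_2y_3)}{y_1y_2y_3}.
\]
If $y\ne1$ is a root of unity of odd order, then $1+y=(1-y^2)/(1-y)$ is a unit. As $T_j$ is not a unit, one of $y_1y_2$, $y_1y_3$, $y_2y_3$ equals $1$.

We can thus partition $\{1,\dots,d\}$ into sets $\mathcal D_1,\mathcal D_2,\mathcal D_3$, on which the $j$-th components cancel in the pairs $(12|34)$, $(13|24)$, $(14|23)$, respectively. Let $\mathbb K_m$ be the field generated by the $N_j$-th roots of unity with $j\in\mathcal D_m$. There are $A_m,a_m\in\mathbb K_m$ so that, with $A=A_1+A_2+A_3$,
\begin{align*}
\nu_1^2&=A+a_1+a_2+a_3,&\nu_2^2&=A+a_1-a_2-a_3,\\
\nu_3^2&=A-a_1+a_2-a_3,&\nu_4^2&=A-a_1-a_2+a_3 .
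\end{align*}
For example, $2a_1=\sum_{j\in\mathcal D_1}(u_j(k^1)-u_j(k^3))$. Put $\sigma_m=(\nu_1+\nu_{m+1})/2$. From $\sum\nu_i=0$ we get $A=\sum\sigma_m^2$, $a_1=2\sigma_2\sigma_3$, $a_2=2\sigma_1\sigma_3$, and $a_3=2\sigma_1\sigma_2$. If (ii) fails, no $a_m$ vanishes, which is already impossible for $d\le2$. Moreover
\begin{equation}\label{tensor}
2(A_1+A_2+A_3)=\frac{a_2a_3}{a_1}+\frac{a_1a_3}{a_2}+\frac{a_1a_2}{a_3}.
\end{equation}

We may assume that $\mathcal D_1$ and $\mathcal D_2$ contain only good indices. Choose $j\in\mathcal D_1$ whose term $y+y^{-1}-x-x^{-1}$ in $2a_1$ is nonzero. One of $x,y$ has order at least $11$. Apply the automorphisms which raise the $N_j$-th roots of unity to the powers $1,2,3$ and fix the other tensor factors. By Lemma \ref{indep} they produce three different conjugates of $a_1$. So $a_1$, and likewise $a_2$, has degree at least $3$ over $\Q$.

Consequently there is a $\Q$-linear map $\phi:\mathbb K_1\to\Q$ with $\phi(1)=\phi(a_1)=0$ and $\phi(1/a_1)=1$. Applying $\phi\otimes\mathrm{id}\otimes\mathrm{id}$ to (\ref{tensor}) gives $a_2a_3=2\phi(A_1)\in\Q$. Then $a_2\in\mathbb K_2\cap\mathbb K_3=\Q$, a contradiction. This settles case (A), including all odd chains.

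We turn to (B). For different shells, $\omega_K^2$ and $\omega_L^2$ are different linear forms in $\kappa$, so (i) holds off finitely many hyperplanes. Fix four nonzero wave vectors with sum zero and four signs. If the algebraic function $\sum\nu_i(\kappa)$ does not vanish identically, its zeros lie in an algebraic hypersurface, which we exclude. Suppose that it does vanish identically. Square roots of pairwise nonproportional linear forms are linearly independent. So either two of the $\nu_i$ cancel, or all four forms $\nu_i^2$ are proportional. In the latter case choose $j$ with $k^1_j\ne0$. Up to a common factor, the $\nu_i$ are then the signed frequencies of a resonance of the chain of length $N_j$, to which case (A) applies.
\end{proof}

\section{Proof of Theorem \ref{nf}}\label{snf}

In the coordinates $z$ we have $H_V=NP^2/2+H_2+H_3+\dots$, where $H_2=\sum\omega_KE_K$. By translation invariance only monomials $\xi_1\cdots\xi_r$ with $\sum k^i=0$ occur. By Lemma \ref{res3}, $H_3$ can be removed, and it remains to compute the resonant part of (\ref{second}).

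By Lemma \ref{res4}, its monomials are $z_kz_l\bar z_{k'}\bar z_{l'}$ with $k'$ in the shell of $k$, $l'$ in the shell of $l$, and $k-k'=l'-l$ in $G$. The integers $k_j-k_j'$ and $l_j'-l_j$ are even, of modulus less than $N_j$, and congruent modulo the odd number $N_j$. Hence they are equal. Either both vanish, or $k_j=l_j'=-k_j'=-l_j$. This proves the assertion on the monomials.

Write $q_{n+e_j}-q_n=N^{-1/2}\sum_K(f_K+\bar f_K)$ with
\[
f_K=(2\omega_K)^{-1/2}\sum_{k\in[K]}(x_j(k)-1)z_k\chi_k(n).
\]
Since $(x-1)^2=-x|x-1|^2$ on the unit circle,
\[
|f_K|^2=\frac{u_j(K)}{2\omega_K}\sum_m\eta_j(m)\rho_K(m)\chi_{2m}(n),
\]
where $\eta_j(m)=1$ if $m_j=0$ and $\eta_j(m)=-x_j(m)$ otherwise. To obtain the resonant part of $H_4$ we replace $(\sum_K(f_K+\bar f_K))^4$ by $6\sum_{K,L}(2-\delta_{KL})|f_K|^2|f_L|^2$. Summation over $n$ and $j$ gives $\b Z/(16N)$.

Next,
\[
H_3=\frac{\ii\a}{6\sqrt N}\sum_{k^1+k^2+k^3=0}\Gamma(k^1,k^2)\,\xi_1\xi_2\xi_3,
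\]
with coefficients symmetric in the three waves. One obtains $F_3$ by multiplying each term by $\ii/(\nu_1+\nu_2+\nu_3)$. The bracket of the amplitudes of $(k,\nu)$ and $(-k,-\nu)$ is $-\ii/(2\nu)$. Therefore
\[
\frac12\{H_3,F_3\}=-\frac{\a^2}{8N}\sum\Gamma(k^1,k^2)\Gamma(k^3,k^4)\,\xi_1\xi_2\xi_3\xi_4\sum_{\nu=\pm\omega}\frac1{2\nu(\nu_3+\nu_4-\nu)},
\]
summed over $\sum k^i=0$ and $k^1+k^2\ne0$, with $\omega=\omega_{k^1+k^2}$. The inner sum equals $((\nu_3+\nu_4)^2-\omega^2)^{-1}$. Restricting to resonances gives (\ref{Zab}). \qed

\begin{remark}\label{d1}
For $d=1$ all monomials in Theorem \ref{nf} are products of actions $I_k=|z_k|^2$. Let $\kappa_1=1$ and $s_k=|\sin(\pi k/N)|$. The identities
\[
\frac{\sin^2(a\pm b)}{\sin^2(a\pm b)-(\sin a\pm\sin b)^2}=\mp\frac{\cos^2((a\pm b)/2)}{\sin a\sin b}
\]
turn (\ref{Zab}) into the formula of \cite{hk1},
\[
\Zab=\frac1{4N}\sum_k\big(\a^2+(\b-\a^2)s_k^2\big)I_k^2+\frac{\b-\a^2}{2N}\sum_{k\ne l}s_ks_lI_kI_l .
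\]
\end{remark}

\section{Coordinates near a family of tori}\label{scoord}

In sections \ref{scoord}--\ref{stori} the hypotheses of Theorem \ref{tori} are in force. For $b,K\in\Lambda$ write $b\preceq K$ if $b_j\in\{0,K_j\}$ for all $j$. The shell $[K]$ consists of $K$ and the vectors $K-2b$ with $b\preceq K$. Write $b\perp b'$ if the supports are disjoint, and call $b$ \emph{axial} if it has only one nonzero component. Let $\Lambda_b=\{K:K\succeq b\}$ and $\Lambda_0=\Lambda$, and let $B_b$ be the submatrix of $B$ indexed by $\Lambda_b$. For $b\ne0$ all entries of $B_b$ are positive.

\begin{lemma}\label{Breg}
For every $b\in\Lambda\cup\{0\}$ the matrix $B_b$ is invertible.
\end{lemma}
\begin{proof}
The determinant of $(\omega_K\omega_LB_{KL})_{K,L\in\Lambda_b}$ lies in $\mathcal O_N[\kappa]$. Modulo a prime ideal containing $2$ it equals $\prod_K\sum_j\kappa_ju_j(K)^2$. For $K_j\ne0$, $u_j(K)\equiv(1+x_j)^2/x_j$ is nonzero modulo this ideal. So the determinant is a nonzero polynomial, whose zeros we exclude in case (B). In case (A) with $d=2$,
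\[
u_1+u_2\equiv(1+x_1x_2)(1+x_1/x_2)/x_1 .
\]
The right hand side is a unit, since $x_1,x_2$ have coprime odd orders and are not both $1$. Hence $u_1^2+u_2^2\not\equiv0$.

It remains to treat (A) with $N_j\ge16d$. Let $v_K=(u_j(K))_j$ and $\hat v_K=v_K/|v_K|$. Then $B_b$ is congruent to $2\mathcal G-\mathrm{Id}$, where $\mathcal G$ is the Gram matrix of the $\hat v_K$, $K\in\Lambda_b$. The nonzero eigenvalues of $\mathcal G$ are those of the form $g(x)=\sum_K\langle\hat v_K,x\rangle^2$ on the span of the $v_K$. We show that they exceed $1/2$.

A vector in the span is $x=x_0\hat v_b+x'$, with $x'$ supported where $b_j=0$ (and $x_0=0$ if $b=0$). The term $K=b$ gives $g(x)\ge x_0^2$. As $K$ runs through $\Lambda_b\cup\{b\}$, the $K_j$ with $b_j=0$ run independently through $0,\dots,(N_j-1)/2$. Over this range the squared deviations of $u_j$ from its mean add up to $N_j+2-2/(N_j+1)>N_j$. Since $|v_K|^2\le16d$, we get $g(x)>|x'|^2$ if $x'\ne0$. Together the two bounds give $2g(x)>|x|^2$ for $x\ne0$.
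\end{proof}

We study the normal form near the tori on which only the modes $z_K$, $K\in\Lambda$, are excited. Define canonical coordinates $(E,\theta,w)$ by
\[
z_K=\sqrt{E_K-W_K}\,e^{-\ii\theta_K},\quad z_{K-2b}=w_{bK}e^{-\ii\theta_K},\quad W_K=\sum_{b\preceq K}|w_{bK}|^2 .
\]
We group the normal variables into \emph{blocks} $w_b=(w_{bK})_{K\in\Lambda_b}$. Put
\[
Y=\frac{16N}{\b}\Zab,\qquad s=\frac{\a^2}{\b}.
\]
Then $Y$ is affine in $s$, and $Y=Z$ for $s=0$.

By Theorem \ref{nf}, $Y$ does not depend on $\theta$ and commutes with $\sum_{b:\,b_j=a}|w_b|^2$ for all $j$ and $a>0$. Its expansion in $w$ therefore reads
\[
Y=Y_0(E)+\sum_{b\in\Lambda}\langle M_b(E)w_b,w_b\rangle+Y_3+Y_4+\dots,
\]
where the $M_b$ are Hermitian, and $Y_3$ contains only monomials of the type $w_bw_{b'}\bar w_{b+b'}$ with $b\perp b'$ and their conjugates. Denote the eigenvalues of $M_b$ by $\Omega_i$, $i\in\mathcal I_b$, with disjoint index sets $\mathcal I_b$.

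Suppose that at a point $E^0$ with positive components
\begin{itemize}
\item[(N1)] $\sum\ell_i\Omega_i(E^0)\ne0$ for all integer vectors $\ell$ with $0<\sum|\ell_i|\le4$.
\end{itemize}
For $E$ near $E^0$, $Y$ then has a Birkhoff normal form up to order $4$ in $w$,
\[
h(E,J)=Y_0(E)+\sum_i\Omega_i(E)J_i+\text{(a quadratic form in $J$)},
\]
with coefficients analytic in $E$. We need two further properties.
\begin{itemize}
\item[(N2)] The functions $\Omega_i$ are linearly independent over $\R$ near $E^0$.
\item[(N3)] If $D=\sum\gamma_K\partial_{E_K}+\sum c_i\partial_{J_i}$ has constant real coefficients and $Dh=\mathrm{const}+O(|J|^2)$ near $(E^0,0)$, then $D=0$.
\end{itemize}

\begin{prop}\label{nondeg}
There are a point $E^0$ and a finite set $\Sigma\subset\R\setminus\{0\}$ so that (N1)--(N3) hold for all $s\notin\Sigma$.
\end{prop}

\section{Proof of Proposition \ref{nondeg}}\label{snondeg}

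We first treat $s=0$. For $b\preceq K$,
\[
\rho_K(b)=\sqrt{E_K-W_K}\,\bar w_{bK}+\sum_{b'\preceq K,\ b'\perp b}w_{b'K}\bar w_{b+b',K},
\]
and $\rho_K(-b)=\overline{\rho_K(b)}$. All other $\rho_K(m)$ with $m\ne0$ are sums of terms $w_{b'K}\bar w_{b''K}$ with $b'\ne b''$. Substitution into (\ref{Z}) gives $Y_0=\langle BE,E\rangle$ and
\begin{align}
M_b&=\big(2B_{KL}\sqrt{E_KE_L}\big)_{K,L\in\Lambda_b},\nonumber\\
Y_3&=\sum_{b\perp b'}\sum_{K\succeq b+b'}E_K^{-1/2}(M_bw_b)_K\,w_{b'K}\bar w_{b+b',K}+\text{c.c.},\label{Y3}\\
Y_4&=-\sum_b\sum_{K,L\succeq b}B_{KL}\sqrt{E_L/E_K}\;W_K(\bar w_{bK}w_{bL}+\text{c.c.})+\tilde Y_4.\label{Y4}
\end{align}
The pairs $(b,b')$ in (\ref{Y3}) are ordered. The polynomial $\tilde Y_4$ has constant coefficients, and each of its monomials is a product of two factors of the type $w_{b'K}\bar w_{b''K}$ with $b'\ne b''$.

\begin{lemma}\label{affine}
Let $s=0$. On an open dense set of $E$ all $M_b$ have simple spectrum. If $\sum c_i\Omega_i$ is affine in $E$ near a point of this set, then $c_i$ is constant on each $\mathcal I_b$. Moreover (N2) holds near any such point.
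\end{lemma}
\begin{proof}
The polynomial $\Pi=\det(\lambda-M_b)=\det(\lambda-2B_b\,\mathrm{diag}\,E)$ is homogeneous, monic in $\lambda$, and of degree one in each $E_K$, $K\in\Lambda_b$. We claim that it is irreducible over $\C$. In a factorization each $E_K$ occurs in exactly one factor. A nonconstant factor containing no $E_K$ is a power of $\lambda$, which Lemma \ref{Breg} excludes. If $E_K$ and $E_L$ occur in different factors, set $\lambda=1$ and all other variables equal to $0$. Then
\[
(1-2B_{KK}E_K)(1-2B_{LL}E_L)-4B_{KL}^2E_KE_L
\]
is a function of $E_K$ times a function of $E_L$, contrary to $B_{KL}>0$. This proves the claim, and in particular the discriminant of $\Pi$ is not identically zero.

Let $\sum c_i\Omega_i$ be affine. Suppose that $c_i$ is not constant on some $\mathcal I_b$, and take $b$ minimal for $\preceq$. The variable $t=E_b$ occurs only in the $M_{b'}$ with $b'\preceq b$. For $b'\ne b$ these blocks contribute multiples of their traces, which are linear in $E$. So $\sum_{i\in\mathcal I_b}c_i\Omega_i=At+C$ with $A,C$ independent of $t$.

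Write $\Pi=\Pi_0(\lambda)-t\Pi_1(\lambda)$. By irreducibility we can fix the other variables so that $\Pi_0$ and $\Pi_1$ are coprime. Then $\Pi$ is irreducible in $\C[\lambda,t]$, and analytic continuation in $t$ permutes its roots transitively. As $t\to\infty$, one root is asymptotic to $2B_{bb}t$ and the others are bounded. Continuing any given $\Omega_i$ into the unbounded root, we find $2B_{bb}c_i=A$ for all $i\in\mathcal I_b$, a contradiction.

Finally, let $\sum c_i\Omega_i=0$ and write $c_b$ for the value of $c_i$ on $\mathcal I_b$. The coefficient of $E_K$ in $\sum c_b\,\mathrm{tr}\,M_b$ is $2B_{KK}\sum_{b\preceq K}c_b$. By induction along $\preceq$, all $c_b$ vanish.
\end{proof}

\begin{lemma}\label{twist}
For $s=0$ there is a point $E^0$ at which (N1)--(N3) hold.
\end{lemma}
\begin{proof}
\emph{Choice of $E^0$.} Let $b$ be axial and $b'\perp b$. Let $M'$ be $M_{b'}$ with the row and column $b'$ deleted, and $v=(B_{b'K}\sqrt{E_K})_{K\in\Lambda_{b'}\setminus\{b'\}}$. Then $M'$, $v$, and $M_{b+b'}$ involve only the $E_K$ with $K$ not axial. The largest eigenvalue $\Omega_i$ of $M_b$ is at least $2B_{bb}E_b$. Taking the axial variables large, we obtain an open set of $E$ on which, for all such $b,b'$ and all $i''\in\mathcal I_{b+b'}$, the number $\mu=\Omega_{i''}-\Omega_i$ satisfies
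\begin{equation}\label{pos}
\mu<0,\qquad M'-\mu>0,\qquad (M'-\mu)^{-1}v\ \text{ has positive entries}.
\end{equation}
By Lemma \ref{affine}, this set contains a point $E^0$ with (N1) and (N2). Let $D$ be as in (N3). At $J=0$,
\begin{equation}\label{J0}
2\langle B\gamma,E\rangle+\sum c_i\Omega_i=\mathrm{const},
\end{equation}
so $c_i$ has a constant value $c_b$ on each $\mathcal I_b$.

\emph{The terms linear in $J$.} Choose real unit eigenvectors $\varphi^{i}$. By the Perron--Frobenius theorem, the one belonging to the largest eigenvalue of a block can be taken with positive entries. Fix an axial $b$, let $\Omega_i$ be the largest eigenvalue of $M_b$, and put $\varphi=\varphi^i$. We compute the coefficient of $J_i$ in $Dh$, which must vanish.

The term $\Omega_iJ_i$ contributes $\sum\gamma_K\langle\partial_{E_K}M_b\,\varphi,\varphi\rangle$. The part of $Y_4$ which depends only on $J$ contributes
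\[
(\Delta Y_4)(\varphi)-2c_bY_4(\varphi),\qquad \Delta=\sum_{b',K}c_{b'}\,\partial_{w_{b'K}}\partial_{\bar w_{b'K}},
\]
where the argument $\varphi$ means that $w_b=\varphi$ and all other blocks vanish. Indeed, $\Delta$ is invariant under unitary maps of the blocks, it agrees with $D$ on $J_iJ_{i'}$ for $i'\ne i$, and $\Delta J_i^2=DJ_i^2+2c_bJ_i$. On the block $b$, $\tilde Y_4$ vanishes and $\Delta\tilde Y_4$ is a constant linear combination of the $|w_{bK}|^2$. By (\ref{Y4}), the contributions found so far add up to
\begin{equation}\label{Rb}
\mathcal R=\sum_{K,L\succeq b}\sqrt{E_L/E_K}\,\big(A_{KL}\varphi_K\varphi_L+4c_bB_{KL}\varphi_K^3\varphi_L\big)
\end{equation}
with certain constants $A_{KL}$.

For $b'\perp b$ and $i''\in\mathcal I_{b+b'}$ define $f^{i''}\in\R^{\Lambda_{b'}}$ by $f^{i''}_K=\varphi_K\varphi^{i''}_K/\sqrt{E_K}$ if $K\succeq b+b'$, and $f^{i''}_K=0$ otherwise. By (\ref{Y3}), for $i'\in\mathcal I_{b'}$ the cubic coefficient of the triple $(i,i',i'')$ is $(\Omega_i+\Omega_{i'})\langle\varphi^{i'},f^{i''}\rangle$. As $b$ is axial, $i$ never occurs in the last place of a triple. So (\ref{triple}) gives
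\begin{equation}\label{Ji}
\mathcal R+\sum_{b'\perp b}(c_{b'}-c_{b+b'})S_{b'}=0,\qquad
S_{b'}=\sum_{i',i''}\frac{(\Omega_i+\Omega_{i'})^2\langle\varphi^{i'},f^{i''}\rangle^2}{\Omega_i+\Omega_{i'}-\Omega_{i''}}.
\end{equation}

\emph{All $c_b$ are equal.} We claim that $\partial_tS_{b'}>0$ for $t=E_{b'}$. Fix $i''$ and write $M=M_{b'}$, $f=f^{i''}$, and $\mu=\Omega_{i''}-\Omega_i$. The sum over $i'$ equals
\[
\langle(M-\mu+2\Omega_{i''})f,f\rangle+\Omega_{i''}^2\langle(M-\mu)^{-1}f,f\rangle .
\]
Here only $M$ depends on $t$. Since $f_{b'}=0$, the first term is independent of $t$. Put $y=(M-\mu)^{-1}f$, so that $(My)_{b'}=\mu y_{b'}$. The derivative of the second term is
\[
-\Omega_{i''}^2\langle\partial_tM\,y,y\rangle=-\Omega_{i''}^2\,y_{b'}(My)_{b'}/t=-\mu\,\Omega_{i''}^2\,y_{b'}^2/t\ \ge0 .
\]
If $y_{b'}=0$, the equation $(M-\mu)y=f$ gives $\langle(M'-\mu)^{-1}v,f\rangle=0$. For the largest eigenvalue $\Omega_{i''}$ this contradicts (\ref{pos}), because then $f$ is nonnegative and nonzero. The claim follows.

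Suppose that $c_{b'}\ne c_{b+b'}$ for some $b'\perp b$, and take $b'$ minimal. In (\ref{Ji}) the variable $E_{b'}$ occurs only in the $S_{b''}$ with $b''\preceq b'$, and among these only $S_{b'}$ has a nonzero coefficient. This contradicts the claim. So $c_{b'}=c_{b+b'}$ whenever $b$ is axial and $b'\perp b$. Since $d\ge2$, any two elements of $\Lambda$ are connected within $\Lambda$ by adding and deleting single components. Hence all $c_b$ have the same value $c$.

\emph{The value $c$ is zero.} Now (\ref{Ji}) reads $\mathcal R=0$. By homogeneity this holds on an open cone. For a positive vector $g\in\R^{\Lambda_b}$ put $y=B_bg$ and $E_K=g_K/y_K$. Then
\[
\varphi_K=\sqrt{E_K}\,y_K\,\langle g,y\rangle^{-1/2}
\]
is a positive unit eigenvector of $M_b$, with eigenvalue $2$. Up to scaling, every $(E_K)_{K\in\Lambda_b}$ arises in this way. Substituting into (\ref{Rb}) we find
\[
\langle g,y\rangle\sum_{K,L}A_{KL}y_Kg_L+4c\sum_Kg_Ky_K^3=0
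\]
on an open set of $g$, hence for all complex $g$.

The matrix $B_b$ is invertible, has positive entries, and has size at least $2$. So it has a nonzero principal $2\times2$ minor, since otherwise it would have rank one. Let $g$ be supported on the corresponding two indices, with components $(g_1,g_2)\neq0$ and $\langle g,y\rangle=0$. Then $g_1g_2\ne0$, and $(y_1,y_2)=\tau(g_2,-g_1)$ with $\tau\ne0$. The identity becomes $c\,\tau^3g_1g_2(g_2^2-g_1^2)=0$. There are two distinct isotropic directions, and $(1,1)$ is not one of them. So one of them has $g_1^2\ne g_2^2$, and $c=0$.

By (\ref{J0}) and Lemma \ref{Breg}, also $\gamma=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{nondeg}]
Take $E^0$ from Lemma \ref{twist}. The Hermitian matrices $M_b(E^0)$ are affine in $s$. By Rellich's theorem their eigenvalues can be labelled as functions $\Omega_i(s)$ which are analytic on $\R$, and they are algebraic.

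Each of (N2) and (N3) says that a matrix of Taylor coefficients at $(E^0,0)$, with finitely many columns, has full column rank. For each of them choose a maximal minor which is nonzero at $s=0$. By (\ref{second}) and (\ref{triple}), the coefficients of $h$ are polynomials in $s$, the $E_K^{\pm1/2}$, the entries of the spectral projections, and the inverses of the divisors in (N1). The spectral projections and all $E$-derivatives of the eigenvalues are rational in $s$ and the $\Omega_i$, with differences of eigenvalues as denominators.

After clearing denominators, the two minors and the divisors in (N1) are thus finitely many analytic algebraic functions of $s\in\R$ which do not vanish at $0$. Let $\Sigma$ be the finite set of their zeros.
\end{proof}

\begin{remark}\label{noBNF}
For $\a=0\ne\b$, the lattices of Theorem \ref{tori} have no Birkhoff normal form up to order $4$. Otherwise $Z$ would be a quadratic polynomial in the actions of another unitary basis adapted to the shells. The flows of these actions preserve $Z$ and $E$, so they fix the isolated equilibrium $w=0$ of the system reduced by $\theta$. The $|z_K|^2$ would then be among the new actions, and all $\Omega_i$ would be linear in $E$. This contradicts Lemma \ref{affine}.
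\end{remark}

\section{Proof of Theorem \ref{tori}}\label{stori}

We need a KAM theorem under R\"ussmann's condition whose threshold does not depend on the size of the frequencies. Let $\mathcal C=[-1,1]^n$ and, with maximum norms, let $U$ be the complex domain $\mathrm{dist}(I,\mathcal C)<1$, $|\mathrm{Im}\,\vartheta|<1$.

\begin{prop}\label{kam}
Given $n,r,C_0$ there are $A,\eta_0>0$ with the following property. Let $0<\eta\le\eta_0$, and let $g(I)$ and $\mathcal P(I,\vartheta)$ be real analytic on $U$ with $|g''|\le C_0$ and $|\mathcal P|\le\eta^A$. Suppose that for each unit vector $\ell\in\R^n$ there are a unit vector $v$ and $1\le m\le r$ so that
\[
|\partial_v^m\langle\ell,\nabla g\rangle|\ge\eta\quad\text{on }\mathcal C.
\]
Then $g+\mathcal P$ has analytic invariant Lagrangian tori with nonresonant linear flow, whose union has at least half the measure of $\mathcal C\times\T^n$.
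\end{prop}

The proof is given in Appendix \ref{app}.

Let $s\notin\Sigma$. By (N2) there is $E^*$ near $E^0$ at which the $\Omega_i$ are rationally independent. For any $R\ge4$ we can then diagonalize the $M_b$ and normalize $Y$ up to order $R$ near $E=E^*$, $w=0$. This is done by a constant unitary map and by flows of Hamiltonians independent of $\theta$. So the transformation is canonical in all variables and does not change $E$. In the new normal variables $a$, with $J_i=|a_i|^2$,
\[
Y=h_R(E,J)+O(|a|^{R+1}),\qquad h_R=h+O(|J|^3).
\]

By (N3) and analyticity, for each $\ell\ne0$ the function $\langle\ell,\nabla h\rangle$ has a nonzero Taylor coefficient at $(E^*,0)$ of positive order and of degree at most one in $J$. As $\ell$ ranges over a finite dimensional space, orders up to some $r$ suffice. These coefficients are the same for $h_R$, so $r$ does not depend on $R$. By compactness of the unit sphere there are $\eta_1>0$ and a neighborhood of $(E^*,0)$ with the following property: for each unit vector $\ell$, some $\partial_v^m\langle\ell,\nabla h_R\rangle$ with $|v|=1$ and $1\le m\le r$ has modulus at least $\eta_1$ throughout this neighborhood.

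Replace $z$ by $\e z$ in Theorem \ref{nf}. Up to an additive constant and a constant factor, the Hamiltonian becomes $\langle\omega^\e,E\rangle+Y+O(\e)$ with $\omega^\e_K=16N\omega_K/(\b\e^2)$. The error is uniform on bounded complex sets. For $\delta>0$ put
\[
(E,J)=(E^*,3\delta,\dots,3\delta)+\delta I,
\]
let $\vartheta\in\T^{N-1}$ be the conjugate angles, and divide the Hamiltonian by $\delta^2$. These operations only rescale time. For small $\delta$ and $\e$ we obtain a Hamiltonian $g+\mathcal P$ on $U$ with
\[
g=\delta^{-2}\big(\langle\omega^\e,E\rangle+h_R\big),\qquad
|\mathcal P|\le C_R\big(\delta^{(R-3)/2}+\e\delta^{-2}\big).
\]
For $\delta$ small, $|g''|\le C_0$, where $C_0$ is determined by the Hessian of $h$ at $(E^*,0)$. The nondegeneracy hypothesis of Proposition \ref{kam} holds with $\eta=\eta_1\delta^r$. In particular, the exponent $A$ does not depend on $R$, $\delta$, or $\e$.

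Choose $R$ with $(R-3)/2>rA$, and then fix $\delta$ small. Proposition \ref{kam} applies for all sufficiently small $\e$. In the scaled variables $z$ the tori lie in a fixed ball and have measure at least a fixed positive number. Undoing the scaling proves Theorem \ref{tori}. \qed

\section{Proof of Theorem \ref{five}}\label{sfive}

For a wave $(k^i,\nu_i)$ let $t_i\ne1$ be the $N$-th root of unity with $t_i^2=x_1(k^i)$. Then $\ii\nu_i=y_i-y_i^{-1}$, where $y_i=t_i^{\sigma_i}$ with $\sigma_i=\pm1$. A resonance of order $5$ is thus a solution of
\begin{equation}\label{ten}
\sum_{i=1}^5y_i-\sum_{i=1}^5y_i^{-1}=0,\qquad \prod_{i=1}^5y_i^{\sigma_i}=1,\qquad y_i^N=1,\quad y_i\ne1 .
\end{equation}

(i) It suffices to show that there is no solution. For $N=3$ all frequencies coincide, and this is clear. Let $3\nmid N$. We use the following part of the classification in \cite[\S3]{pr}. Consider a minimal vanishing sum of at most ten roots of unity of order prime to $3$. Up to a common factor, it is the sum of all $p$-th roots of unity with $p\in\{2,5,7\}$, or the sum of the six primitive $7$th roots and the negatives of the four primitive $5$th roots.

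Five of the ten terms in (\ref{ten}) have odd order and five have even order. This excludes the two types involving $7$, so the sum splits into five pairs or into two pentagons. In the first case the multiset $\{y_i\}$ is invariant under inversion. As it has five elements, some $y_i$ equals $1$. In the second case the $y_i$ are the five solutions of $y^5=c$ for some $N$-th root of unity $c$. Then $c^{\sum\sigma_i}=1$, which gives $c=1$ if $|\sum\sigma_i|\in\{1,3\}$. If $|\sum\sigma_i|=5$, then $c=\prod y_i=1$ as well. Again some $y_i$ equals $1$, which is excluded.

(ii) Let $t$ be a primitive $N$-th root of unity and $\eta=e^{2\pi\ii/3}$, and let $t'$ be the $N$-th root with $t'^2=t^{-3}$. Then $y=(t,t\eta,t\eta^2,t',t'^{-1})$ and $\sigma=(1,1,1,1,-1)$ solve (\ref{ten}), cf.\ \cite{bhlo}. The corresponding monomial occurs in $\sum_n(q_{n+1}-q_n)^5$. Hence the quintic term $Z_5$ of the resonant normal form is a nonconstant affine function of $V^{(5)}(0)$. It remains to show that $Z_5=0$ if a Birkhoff normal form up to order $5$ exists in some coordinates.

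In that case, after undoing the linear part of the coordinate change, we find time-one maps of polynomials $F_3,F_4,F_5$ which transform $H_2+\Zab+Z_5$ into a Hamiltonian with a resonant quartic term and no terms of order $3$ or $5$. Comparing orders gives $\{H_2,F_3\}=\{H_2,F_4\}=0$ and
\[
Z_5+\{\Zab,F_3\}+\{H_2,F_5\}=0 .
\]
Project this onto the monomials which are both resonant and translation invariant. The projection commutes with $\{\Zab,\cdot\}$, and it annihilates $F_3$ by Lemma \ref{res3}. So $Z_5=0$. \qed

\appendix
\section{Proof of Proposition \ref{kam}}\label{app}

We follow Arnold's iteration \cite{arn}, in order to verify that no bound on $\nabla g$ is needed. Let $a>0$ be small in terms of $n$ and $r$, and put $A=1/a$. Define
\[
\e_j=\eta^{A(3/2)^j},\quad L_j=\e_j^{-a},\quad \gamma_j=L_j^{-(n+2)r},\quad \varrho_0=1,\quad\varrho_{j+1}=\gamma_jL_j^{-2}.
\]
In particular $L_j\ge1/\eta$. All estimates below hold for $\eta_0$ small enough.

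We construct closed sets $\mathcal C=\mathcal C_0\supset\mathcal C_1\supset\dots$ and Hamiltonians $g_j+\mathcal P_j$, starting from $g+\mathcal P$, which are analytic on
\[
U_j=\{\mathrm{dist}(I,\mathcal C_j)<\varrho_j,\ |\mathrm{Im}\,\vartheta|<(1+2^{-j})/2\}
\]
and satisfy $|\mathcal P_j|\le\e_j$ and $|g_j''|\le C_0+1-2^{-j}$ there. Let
\[
\mathcal C_{j+1}=\{I\in\mathcal C_j:\ |\langle k,\nabla g_j(I)\rangle|\ge\gamma_j\ \text{ for }k\in\Z^n,\ 0<|k|\le L_j\}.
\]
By the bound on $g_j''$, these divisors have modulus at least $\gamma_j/2$ within complex distance $5\varrho_{j+1}$ of $\mathcal C_{j+1}$. Split $\mathcal P_j$ into its mean $[\mathcal P_j]$, the part $\mathcal P^{\rm lo}$ with Fourier modes $0<|k|\le L_j$, and the rest $\mathcal P^{\rm hi}$. Solve $\{g_j,F_j\}=-\mathcal P^{\rm lo}$ termwise, and let $\Phi_j^t$ be the flow of $F_j$. Then $(g_j+\mathcal P_j)\circ\Phi_j^1=g_{j+1}+\mathcal P_{j+1}$, where $g_{j+1}=g_j+[\mathcal P_j]$ and
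\[
\mathcal P_{j+1}=\mathcal P^{\rm hi}+\int_0^1\{\mathcal P_j-(1-t)\mathcal P^{\rm lo},F_j\}\circ\Phi_j^t\,dt .
\]

Work within distance $4\varrho_{j+1}$ of $\mathcal C_{j+1}$, on the strip halfway between those of $U_j$ and $U_{j+1}$. By Cauchy's estimates, all derivatives of $F_j$ and $\mathcal P_j$ up to order $r+2$ are bounded there by $L_j^p\e_j$, for some $p=p(n,r)\geq (n+2)r+2$. Choose $a$ with $ap\le1/4$. Then $\Phi_j^t$ maps $U_{j+1}$ into this domain for $0\le t\le1$. After enlarging $p$, the integral is at most $L_j^p\e_j^2$ on $U_{j+1}$. Also $|\mathcal P^{\rm hi}|\le\e_j\sum_{|k|>L_j}e^{-2^{-j-2}|k|}\le\e_j^2$ on $U_{j+1}$. Hence $|\mathcal P_{j+1}|\le\e_{j+1}$, and the bound on $g_{j+1}''$ holds. This closes the induction.

On the real domain let $\psi_j(I)$ be a cutoff function which equals $1$ within distance $2\varrho_{j+1}$ of $\mathcal C_{j+1}$, vanishes beyond distance $3\varrho_{j+1}$, and has $m$-th derivatives $O(\varrho_{j+1}^{-m})$. Enlarging $p$ once more, the $C^{r+2}$ norms of $\psi_j[\mathcal P_j]$ and $\psi_jF_j$ are at most $\e_j^{1/2}$. So $g+\sum_{i<j}\psi_i[\mathcal P_i]$ extends $g_j$ to $\mathcal C$, and it satisfies the nondegeneracy hypothesis with $\eta/2$ in place of $\eta$.

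We use the classical sublevel estimate: if $|f^{(m)}|\ge\eta/2$ on an interval, then $\{|f|\le\gamma\}$ has measure at most $C_m(\gamma/\eta)^{1/m}$. Apply it to $\langle k/|k|,\nabla g_j\rangle$ on the lines parallel to the corresponding $v$. This gives
\[
|\mathcal C_j\setminus\mathcal C_{j+1}|\le CL_j^n(\gamma_j/\eta)^{1/r}\le C/L_j .
\]
Hence $\mathcal C_\infty=\bigcap\mathcal C_j$ has at least half the measure of $\mathcal C$.

The compositions of the time-one maps of the $\psi_jF_j$ are bounded in $C^2$. They converge in $C^1$ to a map $\Psi$ which is symplectic and $C^1$-close to the identity, hence injective and measure preserving. On $\mathcal C_\infty\times\T^n$ the vector field of $\mathcal P_j$ is $O(\e_j/\varrho_j)$ and tends to zero. For $I\in\mathcal C_\infty$ the Lagrangian torus $\Psi(\{I\}\times\T^n)$ is therefore invariant and carries the linear flow with frequency $\lim\nabla g_j(I)$. This limit differs from $\nabla g_j(I)$ by $O(\e_j^{1/2})=o(\gamma_j/L_j)$, so it is nonresonant. Finally, the approximating embeddings are uniformly bounded and holomorphic on $|\mathrm{Im}\,\vartheta|<1/2$. By Vitali's theorem the torus is analytic. \qed

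\begin{thebibliography}{99}
\bibitem{arn} V. I. Arnold, Proof of a theorem of A. N. Kolmogorov on the invariance of quasi-periodic motions under small perturbations of the Hamiltonian. Russian Math. Surveys 18:5 (1963), 9--36.
\bibitem{bcm} D. Bambusi, A. Carati, A. Maiocchi, A survey on rigorous results for the dynamics of periodic FPU chains. arXiv:2606.07018.
\bibitem{ben} G. Benettin, Time scale for energy equipartition in a two-dimensional FPU model. Chaos 15 (2005), 015108.
\bibitem{bhlo} M. D. Bustamante, K. Hutchinson, Y. V. Lvov, M. Onorato, Exact discrete resonances in the Fermi-Pasta-Ulam-Tsingou system. arXiv:1810.06902.
\bibitem{fej} J. F\'ejoz, D\'emonstration du `th\'eor\`eme d'Arnold' sur la stabilit\'e du syst\`eme plan\'etaire (d'apr\`es Herman). Ergodic Theory Dynam. Systems 24 (2004), 1521--1582.
\bibitem{fpu} E. Fermi, J. Pasta, S. Ulam, Studies of nonlinear problems. Los Alamos Report LA-1940 (1955).
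\bibitem{gp} M. Gallone, S. Pasquali, Metastability phenomena in two-dimensional rectangular lattices with nearest-neighbour interaction. arXiv:1911.12648.
\bibitem{hk1} A. Henrici, T. Kappeler, Normal form for odd periodic FPU chains. arXiv:nlin/0611063.
\bibitem{hk2} A. Henrici, T. Kappeler, Resonant normal form for even periodic FPU chains. arXiv:0709.2624.
\bibitem{hp} N. Hristov, D. E. Pelinovsky, Justification of the KP-II approximation in dynamics of two-dimensional FPU systems. arXiv:2111.03499.
\bibitem{kp} T. Kappeler, J. P\"oschel, KdV \& KAM. Springer, 2003.
\bibitem{mann} H. B. Mann, On linear relations between roots of unity. Mathematika 12 (1965), 107--117.
\bibitem{pr} B. Poonen, M. Rubinstein, The number of intersection points made by the diagonals of a regular polygon. SIAM J. Discrete Math. 11 (1998), 135--156.
\bibitem{pp} C. Procesi, M. Procesi, A normal form of the non-linear Schr\"odinger equation. arXiv:1005.3838.
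\bibitem{r1} B. Rink, Symmetry and resonance in periodic FPU chains. Comm. Math. Phys. 218 (2001), 665--685.
\bibitem{r2} B. Rink, Proof of Nishida's conjecture on anharmonic lattices. Comm. Math. Phys. 261 (2006), 613--627.
\bibitem{rus} H. R\"ussmann, Invariant tori in non-degenerate nearly integrable Hamiltonian systems. Regul. Chaotic Dyn. 6 (2001), 119--204.
\end{thebibliography}
\end{document}
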